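\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\defeq}{\triangleq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\DoF}{\mathsf{DoF}}

\begin{document}

\title{Delayed CSIT Increases the Degrees of Freedom of the Broadcast Channel Without Global CSIR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-user fading broadcast channel with delayed state feedback is studied when each receiver knows only its own channel. With single-antenna receivers and fast fading, the Maddah-Ali--Tse scheme achieves $4/3$ degrees of freedom~(DoF), but it needs each receiver to know the other's channel, and sending that knowledge on the downlink cancels the whole gain. We settle whether any gain survives, and whether all of it does. A nonlinear scheme is shown to achieve $8/7$ DoF with local channel knowledge alone. It extends to every coherence time and beats time division whenever the transmitter has more antennas than a receiver. Conversely, in fast fading no scheme achieves more than $9/7$ DoF, for any number of transmit antennas and even with output feedback. The DoF therefore lies strictly between $1$ and $4/3$.
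\end{abstract}

\section{Introduction}

A multi-antenna transmitter can serve several users at once if it has channel state information~(CSI). When the users move quickly, the CSI at the transmitter~(CSIT) is out of date by the time it arrives. Maddah-Ali and Tse~\cite{MAT} showed that it is valuable nonetheless: in the two-user multiple-input single-output~(MISO) broadcast channel~(BC) with independent fading in every slot, delayed CSIT raises the sum degrees of freedom~(DoF) from $1$ to $4/3$. The Maddah-Ali--Tse~(MAT) scheme has been extended to multi-antenna receivers~\cite{VV}, to correlated fading~\cite{YKGY}, and to general state-dependent channels~\cite{KCE,HYP}.

These works assume \emph{global} CSI at the receivers~(CSIR), meaning that every receiver learns the channels of all the others at no cost. The assumption is used in an essential way. A receiver decodes with the help of an equation overheard by another user, and the coefficients of that equation are the other user's channel. Common pilots, however, provide only \emph{local} CSIR. The remaining coefficients have to travel on the downlink, where they compete with the data.

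The overheads of the MAT scheme have been examined by several authors. Xu, Andrews and Jafar~\cite{XAJ} charged the scheme for its feedback, while assuming that the base station broadcasts the cross channels. Training and feedback were considered in~\cite{APRC,LSY}, and Zhang and Elia~\cite{ZE} observed that caching lowers the cost of disseminating global CSIR. These are evaluations of particular schemes, and in fast fading the count is discouraging. Forwarding the missing coefficients adds a fourth slot to the three in which the MAT scheme delivers four symbols, so nothing is gained over time-division multiple access~(TDMA).

The general theory of the BC with feedback has not decided whether this loss is fundamental. The Shayevitz--Wigger scheme~\cite{SW} allows each receiver its own observation, but it leaves the auxiliary variables to be chosen. The converse in~\cite{MAT,VV} gives one receiver everything that the other has seen, so it cannot distinguish local from global CSIR. To our knowledge, the only bounds available for the fast fading two-user MISO BC with local CSIR were $1\le\DoF\le 4/3$. We show that both inequalities are strict. Our results are the following.
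\begin{itemize}
\item We propose a nonlinear scheme in which the data serve as the \emph{coefficients} of a linear system and the transmitter sends its \emph{solution}. With $M$ transmit antennas, $N<M$ antennas per receiver, coherence time $T$ and $m=\min\{M,2N\}$, it achieves
\[
\DoF\ \ge\ N\,\frac{m^2+2mT}{m^2+(m+N)T}\ >\ N .
\]
For the fast fading MISO BC this is $8/7$. Hence delayed CSIT increases the DoF under local CSIR for exactly the same pairs $(M,N)$ as under global CSIR.
\item For fast fading we prove $\DoF\le 9N/7$ for all $M$ and all codes, even with output feedback. For $M\ge 2N$ this is below the value $4N/3$ attained with global CSIR.
\end{itemize}
We do not determine the exact DoF.

Section~\ref{sec:model} gives the model. Section~\ref{sec:two} explains the scheme with two transmit antennas, and Section~\ref{sec:general} proves the general lower bound. The upper bound is proved in Section~\ref{sec:upper}, apart from one lemma that is left to the appendix. Section~\ref{sec:app} collects the consequences with some numerical values, and Section~\ref{sec:concl} concludes.

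\subsubsection*{Notation}
Logarithms are binary, $\|\cdot\|$ is the Euclidean or Frobenius norm, and $x^+\defeq\max\{x,0\}$. We write $[A\ \ B]$ for two matrices placed side by side and $O^t$ for $(O_1,\ldots,O_t)$.

\section{System Model}\label{sec:model}

A transmitter with $M$ antennas serves two receivers with $N$ antennas each. The channel is constant over blocks of $T$ channel uses, and $T=1$ is called \emph{fast fading}. In block $t$ the input is $X_t\in\CC^{M\times T}$ and
\begin{align}
Y_{k,t}=H_{k,t}X_t+Z_{k,t},\qquad k\in\{1,2\}.
\end{align}
The entries of all the matrices $H_{k,t}\in\CC^{N\times M}$ and $Z_{k,t}\in\CC^{N\times T}$ are i.i.d.\ $\CN(0,1)$. The \emph{observation} of receiver $k$ in block $t$ is $O_{k,t}\defeq(H_{k,t},Y_{k,t})$, and it observes nothing else.

The messages $W_k$ are independent and uniform on $[1:2^{nTR_k}]$. A code of $n$ blocks consists of
\begin{itemize}
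\item encoders $X_t=f_t(W_1,W_2,H_1^{t-1},H_2^{t-1})$ that satisfy $\sum_{t=1}^n\|X_t\|^2\le nTP$, and
\item decoders $\hat W_k=g_k(O_k^n)$.
\end{itemize}
A rate pair is achievable if both error probabilities can be made to vanish as $n\to\infty$. The sum capacity $C(P)$ is the supremum of $R_1+R_2$ over achievable pairs. With \emph{output feedback}, $X_t$ may depend on $(W_1,W_2,O_1^{t-1},O_2^{t-1})$, and the sum capacity is $C_{\rm fb}(P)\ge C(P)$. Lower bounds on $\DoF$ refer to the limit inferior of $C(P)/\log P$ as $P\to\infty$, and upper bounds to the limit superior.

We use three standard facts. First, the receivers have the same marginal channel, so a common message can be sent to both at any rate below the single-user capacity~\cite{Telatar}
\begin{align}
C_0(P)\defeq\E\log\det\Bigl(I+\frac PM HH^\dagger\Bigr)=\min\{M,N\}\log P+O(1). \label{eq:C0}
\end{align}
For the same reason, $C_0(P)$ is the sum capacity without feedback. Second, letting the receivers cooperate shows that $C_{\rm fb}(P)$ is finite and at most $\min\{M,2N\}\log P+O(1)$. Third, by symmetry and time sharing, $(R,R)$ is achievable for every $R<C(P)/2$.

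\section{The Two-Antenna Case}\label{sec:two}

We begin with $M=2$ and $N=T=1$. In this section we ignore the noise and the power constraint and count complex symbols. The rigorous treatment follows in Section~\ref{sec:general}.

\subsection{Scheme description}

Receiver $k$ wants four symbols $u_{k1},v_{k1},u_{k2},v_{k2}$. The scheme has two phases, of one slot and six slots.

\subsubsection*{Phase 1}
Antenna $i\in\{1,2\}$ sends the ratio
\begin{align}
x_i=\frac{u_{1i}-u_{2i}}{v_{1i}-v_{2i}}. \label{eq:ratio}
\end{align}
Receiver $k$ gets $y_k=h_{k1}x_1+h_{k2}x_2$. For each $i$, with $j$ the other antenna, it computes $\theta_{ki}\defeq h_{ki}/h_{kj}$ and $\eta_{ki}\defeq y_k/h_{kj}=\theta_{ki}x_i+x_j$. These local quantities satisfy
\begin{align}
\eta_{1i}-\eta_{2i}=(\theta_{1i}-\theta_{2i})\,x_i. \label{eq:slope}
\end{align}

\subsubsection*{Phase 2}
The transmitter now knows the channels of phase~1. For $i\in\{1,2\}$ it forms
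\begin{align}
r_i&\defeq\frac{v_{1i}-v_{2i}}{\theta_{1i}-\theta_{2i}},\\
s_i&\defeq v_{1i}-r_i\theta_{1i}=v_{2i}-r_i\theta_{2i},\label{eq:s}\\
s_i'&\defeq u_{1i}-r_i\eta_{1i}=u_{2i}-r_i\eta_{2i}.\label{eq:sp}
\end{align}
The two expressions in \eqref{eq:s} agree by the choice of $r_i$, and those in \eqref{eq:sp} agree by \eqref{eq:ratio} and \eqref{eq:slope}. The six symbols $r_i,s_i,s_i'$ are sent to both receivers in six slots.

\subsubsection*{Decoding}
Receiver $k$ computes
\begin{align}
v_{ki}=s_i+r_i\theta_{ki},\qquad u_{ki}=s_i'+r_i\eta_{ki},\qquad i\in\{1,2\},
\end{align}
using no channel but its own. Eight symbols have been delivered in seven slots.

\subsection{Comparison to the MAT scheme}

With coherence time $T$, the MAT scheme spends one block on each user and then exchanges the two overheard equations by sending their sum. Under local CSIR a normalized equation consists of $T$ outputs and one coefficient. The exchange then takes $T+1$ slots, which gives
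\begin{align}
\DoF_{\rm forward}=\frac{4T}{3T+1}. \label{eq:forward}
\end{align}
The slot that carries the coefficients delivers no data. In the proposed scheme, the two slots that carry $(r_i,s_i)$ tell the receivers what they need about the channel and also deliver the two symbols $v_{1i},v_{2i}$. The four symbols $u_{ki}$ then cost three slots, as they do with global CSIR.

\begin{remark}[Relation to known techniques]
Sending data first, and afterwards a description of it that depends on the feedback, is a known architecture. It goes back to Dueck~\cite{Dueck}, appears with common and private descriptions in~\cite{SW}, and is organized in phases for state feedback in~\cite{KCE,HYP}. Superposing both users' data in one slot already occurs in~\cite{MAT}. What is new here is the choice of the input map and of the descriptions. Read backwards, the scheme has the form of a private simultaneous messages protocol~\cite{FKN}, or a randomized encoding~\cite{IK}, for intersecting two lines. Each receiver holds a line through $(x_1,x_2)$, the symbols of phase~2 act as shared randomness, and the decoded data are the messages from which \eqref{eq:ratio} gives the intersection.
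\end{remark}

\section{The General Case}\label{sec:general}

We now give a matrix form of the scheme and account for the noise and the power constraint.

\begin{theorem}\label{thm:lower}
Let $M>N$, $T\ge1$ and $m\defeq\min\{M,2N\}$. With delayed CSIT and local CSIR,
\begin{align}
\DoF\ \ge\ N\,\frac{m^2+2mT}{m^2+(m+N)T}. \label{eq:lower}
\end{align}
\end{theorem}

The proof occupies the rest of this section. Phase~1 carries the data, phase~2 a common description, and phase~3 two private descriptions. Fix a large $P$ and put $\tau\defeq\log P$ and $Q\defeq\lfloor\sqrt P/\tau^4\rfloor$.

\subsubsection*{Codebook Generation}
Let $\mathcal D$ be the set of $m\times(m+T)$ matrices whose entries have real and imaginary parts in $\{0,1/Q,\ldots,(Q-1)/Q\}$. Phase~1 has an even number $n_1$ of blocks. For each message of each user, draw a codeword in $\mathcal D^{n_1}$ uniformly and independently.

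For a matrix $A$ with $\|A\|<\tau$, let $\langle A\rangle$ be obtained by rounding all real and imaginary parts toward zero to multiples of $1/\sqrt P$. If $\|A\|\ge\tau$ or $A$ is undefined, let $\langle A\rangle\defeq0$. This quantizer needs
\begin{align}
\ell\defeq2\bigl\lceil\log(2\tau\sqrt P+1)\bigr\rceil=\log P+O(\log\log P) \label{eq:ell}
\end{align}
bits per entry.

\subsubsection*{Encoding}
\begin{enumerate}
\item Consider a block of phase~1, and let $D_1,D_2\in\mathcal D$ be the two current code symbols. Write
\begin{align}
D_1+D_2=[G\ \ E],\qquad G\in\CC^{m\times m},\quad E\in\CC^{m\times T},
\end{align}
and let $\Xi\defeq G^{-1}E$. The first $m$ antennas send $\sqrt P\,\Xi/\tau$ if $G$ is invertible and $\|\Xi\|<\tau$, and zero otherwise. The other antennas are silent. The power constraint is thus met.

\item Let $(N_1,N_2)$ be $(N,m-N)$ in odd blocks and $(m-N,N)$ in even blocks. Let $\bar H_k$ consist of the first $N_k$ rows and first $m$ columns of $H_k$. The $m\times m$ matrix $\bar H$ obtained by stacking $\bar H_1$ on $\bar H_2$ is almost surely invertible. After the feedback, the transmitter computes
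\begin{align}
[F_1\ \ F_2]\defeq G\bar H^{-1},\qquad L_k\defeq[\bar H_k\ \ \bar H_k\Xi],\qquad S\defeq D_1-F_1L_1,
\end{align}
where $F_k\in\CC^{m\times N_k}$. Since $F_1L_1+F_2L_2=[G\ \ G\Xi]=D_1+D_2$, we have
\begin{align}
D_1=F_1L_1+S,\qquad D_2=F_2L_2-S. \label{eq:key}
\end{align}

\item In phase~2, the matrices $\langle S\rangle$ of all $n_1$ blocks are sent to both receivers at a rate just below $C_0(P)$. They make up $n_1m(m+T)\ell$ bits.

\item In phase~3, the matrices $\langle F_k\rangle$ are sent to receiver $k$. They make up $n_1m^2\ell/2$ bits for each receiver. We treat them as private messages and use a code for the BC itself, with both rates just below $C(P)/2$.
\end{enumerate}
To each of the three bit strings of phases~2 and~3 we add an independent uniform string, regarded as part of the random code. The codes of these phases then receive independent uniform messages, so their error probabilities vanish as $n_1\to\infty$.

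\subsubsection*{Decoding}
Receiver $k$ first recovers the matrices $\langle S\rangle$ and $\langle F_k\rangle$. For each block of phase~1 it takes the first $N_k$ rows $\bar Y_k$ of $Y_k$ and forms $\hat L_k\defeq[\bar H_k\ \ \tau\bar Y_k/\sqrt P]$, which depends only on its own observation. It evaluates its expression in \eqref{eq:key} with $\langle F_k\rangle,\hat L_k,\langle S\rangle$ in place of $F_k,L_k,S$, and rounds the result to the nearest point $\hat D_k\in\mathcal D$. In the analysis below, $\hat D_k$ is defined with the true descriptions. This changes the error probability by a vanishing amount.

Let $\mathcal G$ be the event that $G$ and $\bar H$ are invertible and that $\Xi,S,F_k,L_k,Z_k$, $k\in\{1,2\}$, all have norm less than $\tau$. On $\mathcal G$ we have $\|\hat L_k-L_k\|\le\tau^2/\sqrt P$. With $q\defeq\sqrt{2m(m+T)}$, the error before rounding is at most
\begin{align}
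\|\langle S\rangle-S\|+\|\langle F_k\rangle-F_k\|\,\|L_k\|+\|\langle F_k\rangle\|\,\|\hat L_k-L_k\|\le\frac{q+q\tau+\tau^3}{\sqrt P}.
\end{align}
This is less than $1/(2Q)$ for large $P$, so $\hat D_k=D_k$ on $\mathcal G$.

Next, $\Pr(\mathcal G)\to1$ as $P\to\infty$, in both odd and even blocks. Indeed, $(D_1,D_2)$ converges in law to the uniform distribution on a cube, and it is independent of the channels and the noises. Under the limit law, $G$ and $\bar H$ are almost surely invertible. If $\tau$ is replaced by a constant $\tau_0$, the conditions defining $\mathcal G$ describe a fixed open set. Hence $\liminf\Pr(\mathcal G)$ is at least the probability of this set under the limit law, which tends to one as $\tau_0\to\infty$.

Over the random codebooks, $D_k\to\hat D_k$ is a discrete memoryless channel when blocks are taken in pairs. By Fano's inequality, its mutual information per block is at least
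\begin{align}
\rho\defeq p_{\mathcal G}\log|\mathcal D|-1=m(m+T)\log P-o(\log P), \label{eq:rho}
\end{align}
where $p_{\mathcal G}$ is the smaller of the two values of $\Pr(\mathcal G)$. Joint typicality decoding therefore succeeds at both receivers for any number of bits per block below $\rho$. Some realization of the random code does at least as well as the average.

Counting the channel uses of the three phases, we obtain
\begin{align}
C(P)\ \ge\ \frac{2\rho}{T+m(m+T)\ell/C_0(P)+m^2\ell/C(P)}.
\end{align}
Since $0<C(P)<\infty$, this rearranges to
\begin{align}
C(P)\ \ge\ \frac{2\rho-m^2\ell}{T+m(m+T)\ell/C_0(P)}.
\end{align}
By \eqref{eq:C0}, \eqref{eq:ell} and \eqref{eq:rho}, the numerator is $(m^2+2mT)\log P-o(\log P)$ and the denominator tends to $T+m(m+T)/N$. This proves Theorem~\ref{thm:lower}.

\section{An Upper Bound for Fast Fading}\label{sec:upper}

\begin{theorem}\label{thm:upper}
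Let $T=1$. With local CSIR, for all $M$ and $N$,
\begin{align}
C(P)\le C_{\rm fb}(P)\le\frac{9N}{7}\log P+O(\log\log P).
\end{align}
\end{theorem}

The proof runs the encoder on several conditionally independent copies of the receivers. When two different inputs are both consistent with one observation, the channel in that observation must nearly annihilate their difference. This lowers its entropy, and we compare the loss with the entropy that the receivers need in order to decode.

Conditional copies are the device of Zhang and Yeung~\cite{ZY}. Our arrangement of them is the one used to count four-cycles by entropy (see, e.g., \cite{KR}), and is related to the collision argument of~\cite{FKN}. Bounding the chance that a random channel aligns two inputs is the basic step of the aligned image sets method~\cite{DJ}.

\subsection{Preliminaries}

Fix $P\ge4$ and a sequence of codes with output feedback that achieves $(R_1,R_2)$. By Fano's inequality, $H(W_k|O_k^n)=o(n)$. We write $x\lesssim y$ if $x\le y+\kappa n\log\log P+o(n)$, where $\kappa$ depends only on $M$ and $N$, and $o(n)$ refers to $n\to\infty$ at fixed $P$. Let $P_t\defeq\E\|X_t\|^2$, so that $\sum_tP_t\le nP$.

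Let $\gamma$ be the law of a channel matrix. As reference measure we take the uniform probability for a message, and $\mu\defeq\gamma\otimes\text{Lebesgue}$ for an observation $(H,Y)$. For a collection $\Omega$ of messages and observations, let
\[
\hh(\Omega|\Theta)\defeq-\E\log p(\Omega|\Theta),
\]
where $p$ is the conditional density with respect to the product of the reference measures. We set $\hh(\Omega|\Theta)=-\infty$ if there is no density. This is a differential entropy, and $\hh(\Omega|\Theta)=\hh(\Omega)-I(\Omega;\Theta)$. It obeys the chain rule, conditioning does not increase it, and conditioning on a discrete variable $J$ lowers it by at most $H(J)$. For a message,
\begin{align}
\hh(W_k|\Theta)=H(W_k|\Theta)-nR_k\le0. \label{eq:msg}
\end{align}

Define the \emph{views} $U\defeq(W_1,O_1^n)$ and $V\defeq(W_2,O_2^n)$, and let $A\defeq\hh(U)$ and $B\defeq\hh(V)$. The channels and noises in slot $t$ are independent of the messages and of the past. The chain rule therefore gives
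\begin{align}
\hh(U,V)=h_0\defeq2nN\log(\pi e),\qquad nN\log(\pi e)\le A\le\hh(O_1^n)\le nN\log\bigl(\pi e(1+P)\bigr),
\end{align}
and likewise for $B$. Since $I(W_1;O_1^n)=\hh(O_1^n)-A$, and similarly for user~2, Fano's inequality yields
\begin{align}
n(R_1+R_2)+A+B\lesssim2nN\log P. \label{eq:fano}
\end{align}
It remains to bound $A+B$ from below. Every step will use the following lemma, in which
\[
\lambda(x)\defeq N\log(1+\|x\|^2),\qquad\psi(\alpha,\beta)\defeq\alpha-(\beta-\alpha)^+.
\]

\begin{lemma}\label{lem}
Let $O=(H,Y)$ with $H\sim\gamma$. Let $X,X'\in\CC^M$ be random vectors such that each of $Y-HX$ and $Y-HX'$ has law $\CN(0,I_N)$. No independence is assumed. Let $\xi,\xi'\in\CC^M$ be functions of a random element $\Theta$, and suppose that
\[
\alpha\defeq\lambda(X-\xi),\qquad\alpha'\defeq\lambda(X'-\xi'),\qquad\beta\defeq\lambda(X-X')
\]
have finite means. Then, for a constant $\kappa_0$ that depends only on $M$ and $N$,
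\begin{align}
\hh(O|\Theta)\le\tfrac12\E\bigl[\psi(\alpha,\beta)+\psi(\alpha',\beta)\bigr]+2\log(2+\E\alpha+\E\alpha')+\kappa_0. \label{eq:lemma}
\end{align}
\end{lemma}
\begin{proof}
See the appendix.
\end{proof}

Whenever we apply the lemma in slot $t$, each of $\alpha,\alpha',\beta$ is at most $\lambda$ of the difference of two vectors distributed as $X_t$. Its mean is thus at most $N\log(1+4P_t)$. By Jensen's inequality, the last two terms of \eqref{eq:lemma}, summed over $t$, are absorbed by $\lesssim$.

\subsection{Copies of the receivers}

Starting from $(U,V)$, draw four further views in turn, each with fresh randomness:
\begin{itemize}
\item $U'$ from the conditional law of $U$ given $V$;
\item $V'$ from the conditional law of $V$ given $(U,U')$;
\item $\tilde V$ from $P_{V|U}(\cdot|U)$, and $\tilde V'$ from $P_{V|U}(\cdot|U')$.
\end{itemize}
Each of the six pairs
\begin{align}
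(U,V),\quad(U',V),\quad(U,V'),\quad(U',V'),\quad(U,\tilde V),\quad(U',\tilde V') \label{eq:pairs}
\end{align}
has the law of $(U,V)$. The joint law of the six views is unchanged if $V$ is exchanged with $V'$. It is also unchanged if $(U,\tilde V)$ is exchanged with $(U',\tilde V')$.

Let $x_t(u,v)$ be the input that the encoder produces in slot $t$ from the views $u$ and $v$. It depends only on their messages and on their observations before slot $t$. For any pair in \eqref{eq:pairs} and either of its observations $(H,Y)$ in slot $t$, we have $H\sim\gamma$ and $Y-Hx_t\sim\CN(0,I_N)$, where $x_t$ is evaluated at that pair. This is the hypothesis of Lemma~\ref{lem}. Define
\begin{align}
a_t&\defeq\lambda\bigl(x_t(U,V)-x_t(U,\tilde V)\bigr),&
b_t&\defeq\lambda\bigl(x_t(U,V)-x_t(U',V)\bigr),\nonumber\\
c_t&\defeq\lambda\bigl(x_t(U,V)-x_t(U,V')\bigr),&
\delta_t&\defeq(b_t-a_t)^+,
\end{align}
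and let $a,b,c,\delta$ be the sums over $t$ of their means. Note that $\delta\le b$.

Let $K\defeq\hh(U'|U)$. It is finite, because $h_0-B=\hh(U'|V)\le K\le A$. By construction,
\begin{align}
\hh(U,V,U')&=\hh(U,V)+\hh(U|V)=2h_0-B,\label{eq:path}\\
\hh(V|U,U')&=\hh(U,V,U')-\hh(U,U')=2h_0-A-B-K,\label{eq:cond}\\
\hh(U,V,U',V')&=\hh(U,V,U')+\hh(V|U,U')=4h_0-A-2B-K.\label{eq:cycle}
\end{align}

\subsection{Bounds from causal encoding}

Expand $\hh(U,V,U')$ by the chain rule, first over the three messages and then slot by slot. The messages contribute at most zero by \eqref{eq:msg}. Let $\Theta$ consist of the messages and all observations before slot $t$ in these three views. It determines $x_t(U,V)$ and $x_t(U',V)$. The contribution of slot $t$ is at most the sum of $\hh(O|\Theta)$ over its three observations $O$.

For the observation of $V$, apply Lemma~\ref{lem} with $X=\xi=x_t(U,V)$ and $X'=\xi'=x_t(U',V)$. Then $\alpha=\alpha'=0$, and the first term of \eqref{eq:lemma} is $-\E b_t$. For the observations of $U$ and $U'$, take all four vectors equal to $x_t(U,V)$ and to $x_t(U',V)$, respectively. The first term is then zero. Thus $\hh(U,V,U')\lesssim-b$. Using \eqref{eq:path}, and then the same argument for $(V,U,\tilde V)$, we get
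\begin{align}
b\lesssim B,\qquad a\lesssim A. \label{eq:I1}
\end{align}

Expand $\hh(U,V,U',V')$ in the same way. Now every view belongs to two of the first four pairs in \eqref{eq:pairs}, and we apply the lemma with the two corresponding inputs. The observation of $V$ gives $-\E b_t$ and that of $U$ gives $-\E c_t$. By the two symmetries, those of $V'$ and $U'$ give $-\E b_t$ and $-\E c_t$ as well. With \eqref{eq:cycle},
\begin{align}
2b+2c\lesssim A+2B+K. \label{eq:I2}
\end{align}

\subsection{Bounds from local decoding}

Local CSIR enters here: the message in a view can be decoded from the observations in that view. For any $\Theta$, the chain rule, \eqref{eq:msg} and Fano's inequality give
\begin{align}
nR_2+\hh(V|\Theta)\le\sum_{t=1}^n\hh(O_{2,t}|\Theta)+o(n). \label{eq:dec}
\end{align}
The same holds for $U'$ and its observations, with $R_1$ in place of $R_2$.

First apply this to $U'$ with $\Theta=(U,\tilde V)$. Given $U$, the views $U'$ and $\tilde V$ are independent, so $\hh(U'|\Theta)=K$. In Lemma~\ref{lem} take $X=X'=x_t(U',V)$ and $\xi=\xi'=x_t(U,\tilde V)$. Then $\beta=0$, and the triangle inequality through $x_t(U,V)$ gives
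\[
\alpha=\alpha'\le\max\{a_t,b_t\}+2N=a_t+\delta_t+2N .
\]
Hence
\begin{align}
nR_1+K\lesssim a+\delta. \label{eq:I3}
\end{align}

Next apply \eqref{eq:dec} to $V$ with $\Theta=(U,U',V',\tilde V,\tilde V')$. Given $(U,U')$, the view $V$ is independent of the other three, so $\hh(V|\Theta)$ is given by \eqref{eq:cond}. In slot $t$ take $X=x_t(U,V)$ and $X'=x_t(U',V)$. Let $\xi$ be whichever of $x_t(U,V')$ and $x_t(U,\tilde V)$ is nearer to $X$. Let $\xi'$ be whichever of $x_t(U',V')$ and $x_t(U',\tilde V')$ is nearer to $X'$. Adding these two binary choices to $\Theta$ lowers $\hh(O_{2,t}|\Theta)$ by at most two bits, and Lemma~\ref{lem} then applies with $\beta=b_t$ and $\alpha=\min\{a_t,c_t\}$. Since $\alpha\le c_t$ and $\alpha\le a_t$,
\[
\psi(\alpha,\beta)\le c_t-(b_t-a_t)^+=c_t-\delta_t .
\]
By the second symmetry, $(\alpha',\beta)$ has the same law as $(\alpha,\beta)$. Hence
\begin{align}
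nR_2-A-B-K\lesssim c-\delta. \label{eq:I4}
\end{align}

\subsection{Combining the bounds}

Add \eqref{eq:I2}, three times \eqref{eq:I3}, and twice \eqref{eq:I4}. Both $K$ and $c$ cancel, which leaves
\begin{align}
n(3R_1+2R_2)\lesssim3A+4B+3a+\delta-2b\le3A+4B+3a-b. \label{eq:half}
\end{align}
Now repeat the construction with the users exchanged. This exchanges $A$ with $B$. It also exchanges $a$ with $b$, because $a$ is defined by redrawing $V$ given $U$, and $b$ by redrawing $U$ given $V$. So
\begin{align}
n(2R_1+3R_2)\lesssim4A+3B+3b-a. \label{eq:mirror}
\end{align}
Adding \eqref{eq:half} and \eqref{eq:mirror}, and then using \eqref{eq:I1} and \eqref{eq:fano}, we obtain
\begin{align}
5n(R_1+R_2)\lesssim7(A+B)+2(a+b)\lesssim9(A+B)\lesssim18nN\log P-9n(R_1+R_2).
\end{align}
Dividing by $n$ and letting $n\to\infty$ gives $14(R_1+R_2)\le18N\log P+O(\log\log P)$. This proves Theorem~\ref{thm:upper}.

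\section{Applications and Numerical Examples}\label{sec:app}

With global CSIR and $M>N$, the DoF with delayed CSIT is $2mN/(m+N)$, where $m=\min\{M,2N\}$~\cite{MAT,VV}. The lower bound \eqref{eq:lower} exceeds $N$ for every $T$ and tends to this value as $T\to\infty$. For $M\le N$, TDMA already meets the cooperative bound of Section~\ref{sec:model}. This gives the first corollary.

\begin{corollary}
For every coherence time, delayed CSIT increases the DoF of the two-user BC with local CSIR if and only if $M>N$.
\end{corollary}

The second corollary combines the two theorems at $T=1$.

\begin{corollary}
For fast fading, local CSIR and $M\ge2N$, with delayed CSIT or with output feedback,
\begin{align}
N<N\,\frac{4N+4}{4N+3}\le\DoF\le\frac{9N}{7}<\frac{4N}{3}.
\end{align}
In particular, the MISO BC has $8/7\le\DoF\le9/7$.
\end{corollary}

For the MISO BC, Theorem~\ref{thm:lower} gives $(4T+4)/(3T+4)$. This is what the forwarding scheme \eqref{eq:forward} would achieve if the coherence time were $T+1$, so the proposed scheme is strictly better for every $T$. Table~\ref{tab} shows that the difference is largest in fast fading.

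\begin{table}[h]
\centering
\caption{Sum DoF of the two-user MISO BC with local CSIR.}\label{tab}
\begin{tabular}{l|cccc}
 & $T=1$ & $T=2$ & $T=4$ & $T=10$\\\hline
TDMA & 1 & 1 & 1 & 1\\
MAT with forwarded coefficients \eqref{eq:forward} & 1 & 1.143 & 1.231 & 1.290\\
Proposed scheme (Theorem~\ref{thm:lower}) & 1.143 & 1.200 & 1.250 & 1.294\\
Upper bound of Theorem~\ref{thm:upper} & 1.286 & -- & -- & --\\
Upper bound from global CSIR & 1.333 & 1.333 & 1.333 & 1.333
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:concl}

We studied the two-user fading BC with delayed CSIT when any knowledge of the other user's channel has to be sent on the downlink. A DoF gain remains for every coherence time, including fast fading, and it is obtained by transmitting the solution of a linear system built from the data. In fast fading with $M\ge2N$, no code recovers the full gain of the MAT scheme. The exact DoF of the fast fading MISO BC, now known to lie between $8/7$ and $9/7$, remains open. It is also open whether the loss relative to global CSIR is strict for $T\ge2$.

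\appendix[Proof of Lemma~\ref{lem}]

Let $J\defeq\lceil\log(1+\|X-\xi\|^2)\rceil$ and $\sigma\defeq2^J$. Define $J'$ and $\sigma'$ from $X'-\xi'$ in the same way. Then
\begin{align}
1+\|X-\xi\|^2\le\sigma,\qquad N\log\sigma\le\alpha+N, \label{eq:sigma}
\end{align}
and likewise for $\sigma'$. A nonnegative integer random variable with mean $\nu$ has entropy at most $\log(e(1+\nu))$. Since $\E J\le1+\E\alpha$ and $\E J'\le1+\E\alpha'$,
\begin{align}
\hh(O|\Theta)\le\hh(O|\Theta,J,J')+2\log(2+\E\alpha+\E\alpha')+2\log e. \label{eq:app1}
\end{align}

The function
\[
g(h,y)\defeq\exp\Bigl(-\frac{\|y-h\xi\|^2}{\sigma}-\frac{\|y-h\xi'\|^2}{\sigma'}\Bigr)
\]
is determined by $(\Theta,J,J')$, and so is $\Gamma\defeq\int g\,d\mu$. As $g/\Gamma$ is a probability density with respect to $\mu$, nonnegativity of relative entropy gives
\begin{align}
\hh(O|\Theta,J,J')\le\E\log\Gamma-\E\log g(H,Y). \label{eq:app2}
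\end{align}
By \eqref{eq:sigma}, $\|Y-H\xi\|^2/\sigma\le2\|Y-HX\|^2+2\|H\|^2$, and the right side has mean $2N(M+1)$. The same holds for the primed term. Hence
\begin{align}
-\E\log g(H,Y)\le4N(M+1)\log e. \label{eq:app3}
\end{align}

To compute $\Gamma$, integrate first over $y$ and then over $h\sim\gamma$. Under $\gamma$, the vector $h(\xi-\xi')$ has law $\CN(0,\|\xi-\xi'\|^2I_N)$, so
\begin{align}
\Gamma=\Bigl(\frac{\pi\sigma\sigma'}{\sigma+\sigma'}\Bigr)^{N}\int\exp\Bigl(-\frac{\|h(\xi-\xi')\|^2}{\sigma+\sigma'}\Bigr)d\gamma(h)
=\Bigl(\frac{\pi\sigma\sigma'}{\sigma+\sigma'}\Bigr)^{N}\Bigl(1+\frac{\|\xi-\xi'\|^2}{\sigma+\sigma'}\Bigr)^{-N}.
\end{align}
Since $\sigma\sigma'/(\sigma+\sigma')\le\min\{\sigma,\sigma'\}$, the logarithm of the first factor is at most $\min\{\alpha,\alpha'\}+N\log(2\pi)$. For the second factor, \eqref{eq:sigma} and the triangle inequality give
\[
1+\|X-X'\|^2\le3\bigl(\sigma+\sigma'+\|\xi-\xi'\|^2\bigr),\qquad N\log(\sigma+\sigma')\le\max\{\alpha,\alpha'\}+2N .
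\]
Thus $N\log\bigl(1+\|\xi-\xi'\|^2/(\sigma+\sigma')\bigr)$ is at least $\beta-\max\{\alpha,\alpha'\}-N\log12$. It is also nonnegative, and therefore
\begin{align}
\log\Gamma\le\min\{\alpha,\alpha'\}-\bigl(\beta-\max\{\alpha,\alpha'\}\bigr)^++N\log(24\pi). \label{eq:app4}
\end{align}

Finally, if $\alpha\le\alpha'$, then $(\beta-\alpha)^+-(\beta-\alpha')^+\le\alpha'-\alpha$. This, and the same inequality with the roles exchanged, give
\begin{align}
\min\{\alpha,\alpha'\}-\bigl(\beta-\max\{\alpha,\alpha'\}\bigr)^+\le\tfrac12\bigl[\psi(\alpha,\beta)+\psi(\alpha',\beta)\bigr]. \label{eq:app5}
\end{align}
Combining \eqref{eq:app1}, \eqref{eq:app2}, \eqref{eq:app3}, \eqref{eq:app4} and \eqref{eq:app5} proves \eqref{eq:lemma}. \hfill$\square$

\end{document}
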